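\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,geometry,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\summary}[2]{\begin{center}\fbox{\begin{minipage}{.9\textwidth}\smallskip\centerline{\textsc{#1}}\medskip #2\smallskip\end{minipage}}\end{center}}

\begin{document}

\title[A short proof of the error estimate for the $\theta$-method]{A short proof of the error estimate for the $\theta$-method\\ with Sobolev velocity fields}
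\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciampa, Cortopassi, Crippa, D'Ambrosio and Spirito showed that a regularized $\theta$-method with step $h$ approximates the flow of a bounded, divergence-free velocity field in $L^1_tW^{1,p}_x$, $p>1$, with a local $L^1$ error $O(|\log h|^{-1})$. We give a short proof of their theorem. We measure the distance from the exact trajectory to the farther endpoint of the current numerical step. This reduces the error analysis to one application of Gr\"onwall's lemma, with no logarithmic functional and no local truncation errors. The argument yields the better rate $|\log h|^{-p}$, with the supremum in time inside the integral. The corresponding estimate for the transport equation follows.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the a priori error estimates obtained in \cite{CCCDS} for the $\theta$-method applied to a velocity field with Sobolev regularity. Such fields are common in fluid dynamics, where the available bounds on the velocity gradient are usually integral ones. Their flows are provided by the theory of DiPerna and Lions \cite{DPL} and Ambrosio \cite{Am}, but the classical error analysis, which needs a Lipschitz constant, does not apply to them.

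\subsection{The flow and the $\theta$-method}
The flow of $b:[0,T]\times\R^d\to\R^d$ is the solution of
\begin{equation}\label{eq:ode}\tag{ODE}
\dot X(t,x)=b(t,X(t,x)),\qquad X(0,x)=x.
\end{equation}
The $\theta$-method advances by steps of length $h$. In each step it gives weight $1-\theta$ to the velocity at the old position and weight $\theta$ to the velocity at the new one. Since a Sobolev field is defined only almost everywhere, the version studied in \cite{CCCDS} replaces $b$ by a Lipschitz approximation $b_\e$ and averages it in time over each step, see \eqref{eq:scheme}. We write $\tilde X$ for the resulting polygonal trajectories.

\subsection{Error estimate for the flow}
The main theorem of \cite{CCCDS} bounds the error at each time, in $L^1(B_r)$, by $C/|\log h|$. We prove it in the following stronger form, stated precisely in Theorem~\ref{t:main1}.

\summary{Error estimate for the flow}{If $b\in L^1((0,T);W^{1,p}(\R^d))$ is bounded and divergence-free, $1<p<\infty$, and $\e$ is coupled to $h$ as in \cite{CCCDS}, then for small $h$
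\[
\int_{B_r}\sup_{0\le t\le T}|\tilde X(t,x)-X(t,x)|\de x\le\frac{C}{|\log h|^{p}}.
\]}

Let $X_i$ and $X_{i+1}$ be the endpoints of the step in progress at time $t$. The proof consists in estimating
\begin{equation}\label{eq:introw}
w(t)=\max\big\{|X_i-X(t)|,\ |X_{i+1}-X(t)|\big\}.
\end{equation}
This quantity dominates the error. It also controls the distance from $X(t)$ to both points at which the scheme evaluates the velocity, and therefore satisfies a closed linear integral inequality. The time discretization appears in that inequality only as the additive constant $h\|b\|_{L^\infty}$.

\subsection{The transport equation}
The Lagrangian solution of
\begin{equation}\label{eq:te}\tag{TE}
\partial_tu+b\cdot\nabla u=0,\qquad u(0,\cdot)=u_0,
\end{equation}
is $u^L(t,\cdot)=u_0\circ X(t,\cdot)^{-1}$. Computing the inverse flow by the $\theta$-method produces an approximation $u^h$. The second theorem of \cite{CCCDS} estimates $u^h-u^L$ for $u_0\in L^1(\R^d)$. We recover it, with the improved rate, in Theorem~\ref{t:main2}.

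\subsection{Comparison with the literature}
Logarithmic stability estimates for Sobolev flows, and the use of the maximal function to obtain them, are due to Crippa and De Lellis \cite{CDL}. Cortopassi \cite{Cort} adapted their method to the explicit Euler scheme and proved an $L^p$ error bound of order $1/|\log h|$. For $p\le d$ he passes through the exact flow of a mollified field, which requires two stability estimates.

The proof in \cite{CCCDS}, for general $\theta$, telescopes the functional $\int_{B_r}\log(1+|\tilde X-X|/\delta)\de x$ over the time grid. Each increment is split into seven terms, five of which are estimated by the maximal function. A superlevel set estimate with a second parameter concludes the argument. Here the functional, the telescoping and the seven terms are replaced by the identity \eqref{eq:identity}, and the maximal function is applied to a single term.

Two ingredients of our proof come from earlier work.
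\begin{itemize}
\item The numerical flow has bounded compression when the Lipschitz constant of $b_\e$ is of order $h^{-1/2}$. This was observed in \cite[Proposition 2.2]{Cort} and \cite[Lemma 3.2]{CCCDS}. We reprove it together with solvability, using the classical factorization of a $\theta$-step into an explicit and an implicit Euler step.
\item One can apply Gr\"onwall's lemma along each trajectory and then discard the initial points where the exponent is large. Galeati \cite[proof of Theorem 2.2]{Gal} uses this form of the argument of \cite{CDL} to compare two exact flows with additive forcing, and his is the proof closest to ours. See also Bru\`e and Nguyen \cite[Section 2.1]{BN}.
\end{itemize}
The estimate in \cite{Gal} does not cover the scheme, which samples the velocity at two points rather than at its current position. What we add is the choice \eqref{eq:introw}, with which the discrete problem takes no more work than the continuous one. No stability or error estimate from these papers is used below. Besides the existence and basic properties of the flow, we rely only on standard real analysis, including the Hardy--Littlewood maximal theorem.

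\subsection{Notation}
We write $B_\rho(y)$ for an open ball, $B_r=B_r(0)$, $\mathcal L^d$ for Lebesgue measure, and $L^1_tL^q_x=L^1((0,T);L^q(\R^d))$. We adopt the convention $0\cdot\infty=0$. A measurable map $\Phi:\R^d\to\R^d$ has \emph{compression at most $L$} if
\[
\int_{\R^d}f(\Phi(x))\de x\le L\int_{\R^d}f(y)\de y\qquad\text{for all Borel }f\ge0 .
\]
Such bounds multiply under composition.

\section{The setting, the numerical scheme, and main results}\label{sect:main}

Our standing assumption is
\begin{equation}\label{eq:H}\tag{H}
b\in L^1((0,T);W^{1,p}(\R^d))\cap L^\infty((0,T)\times\R^d),\qquad \dive b=0,\qquad 1<p<\infty .
\end{equation}
We fix a Borel representative of $b$ with $|b|\le\|b\|_{L^\infty}$ everywhere.

\begin{defn}[Regular Lagrangian flow \cite{DPL,Am}]
A measurable map $X:[0,T]\times\R^d\to\R^d$ is a regular Lagrangian flow of $b$ if the maps $X(t,\cdot)$ have compression at most some fixed $L$ and, for a.e.\ $x$,
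\begin{equation}\label{eq:flow}
X(t,x)=x+\int_0^tb(s,X(s,x))\de s\qquad\text{for all }t\in[0,T].
\end{equation}
\end{defn}

Under \eqref{eq:H} this flow exists, is unique, and preserves $\mathcal L^d$, so that $L=1$; see \cite{DPL}.

\begin{defn}[Approximating sequence \cite{CCCDS}]\label{def:approx}
A family $\{b_\e\}_{\e>0}$ is an approximating sequence for $b$ if there are positive constants $\bar C_0,\dots,\bar C_3,\alpha,\beta$ such that
\begin{align}
\|b_\e-b\|_{L^1_tL^1_x}&\le\bar C_0\,\e^\alpha,\label{eq:r1}\\
\|\nabla b_\e\|_{L^\infty}&\le\bar C_1\,\e^{-\beta},\label{eq:r2}\\
\|\dive b_\e\|_{L^\infty}&\le\bar C_2,\label{eq:r3}\\
\|b_\e\|_{L^\infty}&\le\bar C_3.\label{eq:r4}
\end{align}
\end{defn}

We always use a Borel representative of $b_\e$ that is Lipschitz in space.

\summary{Regularized $\theta$-method}{Let $\theta\in[0,1]$, $h=T/N$ and $t_i=ih$. Starting from $X_0=x$, the points $X_i=X_i(x)$ solve
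\begin{equation}\label{eq:scheme}
X_{i+1}=X_i+\int_{t_i}^{t_{i+1}}\big[(1-\theta)\,b_\e(s,X_i)+\theta\,b_\e(s,X_{i+1})\big]\de s
\end{equation}
for $0\le i<N$. The numerical flow is their affine interpolation,
\begin{equation}\label{eq:interp}
\tilde X(t_i+\sigma h,x)\coloneqq(1-\sigma)X_i(x)+\sigma X_{i+1}(x),\qquad 0\le\sigma\le1 .
\end{equation}}

\begin{mainthm}[Error estimate for the flow]\label{t:main1}
Let $b$ satisfy \eqref{eq:H}, let $X$ be its regular Lagrangian flow, and let $\{b_\e\}$ be an approximating sequence. Let $\theta\in[0,1]$ and
\begin{equation}\label{eq:coupling}
\e=h^{\frac1{2\beta}},\qquad h\le h_0\coloneqq\min\{e^{-1},(3\bar C_1)^{-2}\}.
\end{equation}
Then \eqref{eq:scheme} has exactly one solution for each $x$, and for every $r>0$
\begin{equation}\label{eq:main}
\int_{B_r}\sup_{0\le t\le T}|\tilde X(t,x)-X(t,x)|\de x\le\frac{C}{|\log h|^p}\le\frac{C}{|\log h|}.
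\end{equation}
The constant $C$ depends only on $d$, $p$, $r$, $T$, $\|b\|_{L^\infty}$, $\|\nabla b\|_{L^1_tL^p_x}$, $\bar C_0$, $\bar C_1$, $\bar C_2$ and $\alpha/\beta$.
\end{mainthm}

\begin{rem}[Step size and constants]
Theorem~\ref{t:main1} contains \cite[Theorem 1]{CCCDS}. That result is also proved for small $h$ and with a constant depending on those of Definition~\ref{def:approx}, see \cite[Lemma 3.3]{CCCDS}. Since $p>1$, \eqref{eq:main} even gives the bound $1/|\log h|$, with constant one, for all sufficiently small $h$. The range $h_0<h\le T$ is trivial: there $|\log h|$ is bounded, and every solution of \eqref{eq:scheme} satisfies $|\tilde X-X|\le T(\|b\|_{L^\infty}+\bar C_3)$.
\end{rem}

\begin{rem}[The rate]
The experiments in \cite[Section 4]{CCCDS}, which follow individual trajectories, were taken to suggest that the rate $1/|\log h|$ is optimal. By \eqref{eq:main}, it is not optimal for the $L^1$ error as $h\to0$. The exponent $p$ comes from Chebyshev's inequality in $L^p$, which also underlies the $L^p$ estimates in \cite{Cort,Gal}. We do not claim that it is sharp.
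\end{rem}

We turn to \eqref{eq:te}. For $t\in[0,T]$ set $\bar b_t(s,\cdot)\coloneqq-b(t-s,\cdot)$ if $s\le t$, and $\bar b_t(s,\cdot)\coloneqq0$ if $s>t$. This field satisfies \eqref{eq:H}, with norms no larger than those of $b$. If $Y(t,s,x)$ denotes its regular Lagrangian flow at time $s$, then $Y(t,t,\cdot)=X(t,\cdot)^{-1}$ almost everywhere \cite{DPL}.

Let $\bar b_t^\e$ be an approximating sequence for $\bar b_t$ with constants independent of $t$, for instance the same time reversal of $b_\e$. Let $\tilde Y(t,s,x)$ be the numerical flow \eqref{eq:scheme}--\eqref{eq:interp} built from it. The exact and the numerical solution are
\[
u^L(t,x)=u_0(Y(t,t,x)),\qquad u^h(t,x)\coloneqq u_0(\tilde Y(t,t,x)).
\]

\begin{mainthm}[Error estimate for the transport equation]\label{t:main2}
Assume \eqref{eq:H} and \eqref{eq:coupling}. Let $u_0\in L^1(\R^d)$, and let $u_0^\delta$ be any Lipschitz function supported in a ball $B_{R_\delta}$. Then
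\[
\sup_{0\le t\le T}\|u^h(t,\cdot)-u^L(t,\cdot)\|_{L^1(\R^d)}\le C'\|u_0^\delta-u_0\|_{L^1}+\frac{C\Lip(u_0^\delta)}{|\log h|^p}.
\]
Here $C'=C'(d,T,\bar C_1,\bar C_2)$, and $C$ is the constant of Theorem~\ref{t:main1} for the radius $r=R_\delta+T\max\{\|b\|_{L^\infty},\bar C_3\}$.
\end{mainthm}

\section{Rate of convergence of the numerical flow}\label{sect:flow}

Throughout this section the hypotheses of Theorem~\ref{t:main1} are in force. We begin by solving the scheme and bounding its compression. Put $\kappa\coloneqq\bar C_2+d\bar C_1^2$ and $\Lambda\coloneqq e^{\kappa T}$.

\begin{prop}\label{prop:scheme}
The scheme \eqref{eq:scheme} has a unique solution, and each $X_i$ is a Lipschitz map with compression at most $\Lambda$.
\end{prop}

\begin{proof}
Let $V_i(y)\coloneqq\int_{t_i}^{t_{i+1}}b_\e(s,y)\de s$. By \eqref{eq:r2}, \eqref{eq:r3} and \eqref{eq:coupling},
\[
\Lip(V_i)\le\bar C_1\sqrt h\le\tfrac13,\qquad|\dive V_i|\le\bar C_2h\quad\text{a.e.}
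\]
For $|c|\le1$, the contraction principle shows that $\id+cV_i$ is a bi-Lipschitz bijection of $\R^d$. Hence \eqref{eq:scheme} is equivalent to
\begin{equation}\label{eq:step}
X_{i+1}=S_i(X_i),\qquad S_i\coloneqq(\id-\theta V_i)^{-1}\circ(\id+(1-\theta)V_i).
\end{equation}
At a.e.\ point, the complex eigenvalues $\mu_1,\dots,\mu_d$ of $\nabla V_i$ have modulus at most $\bar C_1\sqrt h$ and sum $\dive V_i$. Since $\big|\log|1+z|-\operatorname{Re}z\big|\le|z|^2$ for $|z|\le\frac12$,
\[
\big|\log|\det(I+c\nabla V_i)|\big|=\Big|\sum_{j=1}^d\log|1+c\mu_j|\Big|\le|c|\,\kappa h .
\]
By a change of variables, $\id+cV_i$ and its inverse have compression at most $e^{|c|\kappa h}$. So $S_i$ has compression at most $e^{\kappa h}$, and $X_i$ has compression at most $e^{\kappa t_i}\le\Lambda$.
\end{proof}

The Sobolev regularity of $b$ enters through a classical two-point inequality, see for example \cite{Haj}. For completeness we recall how it follows from the maximal theorem \cite[Chapter I, Theorem 1]{Stein}, which states that the sublinear operator $Mf(y)=\sup_{\rho>0}\fint_{B_\rho(y)}|f|$ is bounded on $L^p(\R^d)$ for $p>1$.

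\begin{lem}\label{lem:twopoint}
There is a Borel function $g:[0,T]\times\R^d\to[0,\infty]$ with $\|g\|_{L^1_tL^p_x}\le C_{d,p}\|\nabla b\|_{L^1_tL^p_x}$ such that
\begin{equation}\label{eq:twopoint}
|b(s,y)-b(s,z)|\le\big(g(s,y)+g(s,z)\big)|y-z|\qquad\text{for all }s,y,z.
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be smooth and $\rho=|y-z|>0$. Integration along segments gives
\[
\fint_{B_\rho(y)}|f(\xi)-f(y)|\de\xi\le\rho\int_0^1\fint_{B_{\tau\rho}(y)}|\nabla f(\xi)|\de\xi\de\tau\le\rho\,M|\nabla f|(y),
\]
and likewise at $z$. Average $|f(y)-f(z)|\le|f(y)-f(\xi)|+|f(\xi)-f(z)|$ over $\xi$ in the ball with diameter $[y,z]$, which lies in $B_\rho(y)\cap B_\rho(z)$. This proves \eqref{eq:twopoint} for $f$, with $2^dM|\nabla f|$ in place of $g$.

Apply this to spatial mollifications $b^n$ of $b$. We have $b^n\to b$ and, by the maximal theorem, $M|\nabla b^n|\to M|\nabla b|$ in $L^1_tL^p_x$. Along a subsequence, both converge pointwise outside a Borel null set of $[0,T]\times\R^d$. Take $g=\infty$ on that set and $g=2^dM|\nabla b|$ elsewhere.
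\end{proof}

We come to the main step. Let $J_i=[t_i,t_{i+1})$, with the point $T$ added to $J_{N-1}$. For a function $f$ of time and space, write
\[
\av f(s,x)\coloneqq(1-\theta)f(s,X_i(x))+\theta f(s,X_{i+1}(x))\qquad\text{for }s\in J_i .
\]
In this notation, summing \eqref{eq:scheme} gives $X_k=x+\int_0^{t_k}\av{b_\e}\de s$. Define
\[
E(x)\coloneqq h\|b\|_{L^\infty}+\int_0^T\av{|b_\e-b|}(s,x)\de s,\qquad
G(x)\coloneqq\int_0^T\big[\av g(s,x)+g(s,X(s,x))\big]\de s .
\]

\begin{lem}\label{lem:core}
If \eqref{eq:flow} holds at $x$ and $G(x)<\infty$, then
\[
\sup_{0\le t\le T}|\tilde X(t,x)-X(t,x)|\le\min\big\{E(x)\,e^{G(x)},\ E(x)+2T\|b\|_{L^\infty}\big\}.
\]
\end{lem}

\begin{proof}
We drop $x$ from the notation. For $t\in J_i$ let
\[
w(t)\coloneqq\max_{k\in\{i,i+1\}}|X_k-X(t)|.
\]
The function $w$ is bounded and measurable, and $|\tilde X(t)-X(t)|\le w(t)$ by \eqref{eq:interp}. For $k\in\{i,i+1\}$,
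\begin{equation}\label{eq:identity}
X_k-X(t)=\int_0^{t_k}\av{b_\e-b}\de s+\int_t^{t_k}\av b\de s+\int_0^t\big[\av b(s)-b(s,X(s))\big]\de s .
\end{equation}
Since $|t_k-t|\le h$, the first two integrals together have norm at most $E$. Therefore
\[
w(t)\le E+\int_0^t\big|\av b(s)-b(s,X(s))\big|\de s\qquad\text{for all }t\in[0,T].
\]
The integrand is at most $2\|b\|_{L^\infty}$, which gives the second bound. Both points sampled by $\av b(s)$ lie within $w(s)$ of $X(s)$, so by \eqref{eq:twopoint} the integrand is also at most $\big[\av g(s)+g(s,X(s))\big]w(s)$. Gr\"onwall's lemma gives $w\le Ee^G$.
\end{proof}

It remains to integrate over the initial point.

\begin{proof}[Proof of Theorem \ref{t:main1}]
Proposition~\ref{prop:scheme} gives solvability. It also gives $\|\av f(s,\cdot)\|_{L^q}\le\Lambda^{1/q}\|f(s,\cdot)\|_{L^q}$ for $1\le q<\infty$. Let $\gamma\coloneqq\min\{1,\frac\alpha{2\beta}\}$. By \eqref{eq:r1} and Minkowski's inequality,
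\begin{align*}
\|E\|_{L^1(B_r)}&\le h\|b\|_{L^\infty}\mathcal L^d(B_r)+\Lambda\bar C_0\,h^{\frac\alpha{2\beta}}\le Ch^\gamma,\\
\|G\|_{L^p(\R^d)}&\le(\Lambda^{1/p}+1)\|g\|_{L^1_tL^p_x}\le C.
\end{align*}
In particular Lemma~\ref{lem:core} applies at a.e.\ $x$. Given $\lambda>0$, use its first bound where $G\le\lambda$ and its second bound where $G>\lambda$. By Chebyshev's inequality,
\[
\int_{B_r}\sup_{0\le t\le T}|\tilde X-X|\de x\le e^\lambda\|E\|_{L^1(B_r)}+2T\|b\|_{L^\infty}\,\mathcal L^d(\{G>\lambda\})\le C\big(e^\lambda h^\gamma+\lambda^{-p}\big).
\]
Choose $\lambda=\frac\gamma2|\log h|$. Then $e^\lambda h^\gamma=e^{-\lambda}\le C_p\lambda^{-p}$, which proves the first inequality in \eqref{eq:main}. The second holds because $|\log h|\ge1$.
\end{proof}

\begin{rem}[The divergence bound is needed]
Assumption \eqref{eq:r3} was used only for the compression estimate, but without it the theorem fails even for $b=0$. Let $d=1$ and $b_\e(t,y)=\psi((y-t)/\e)$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Then \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r4} hold with $\alpha=\beta=1$. Since $\e=\sqrt h\ge h$, we have $X_i(0)=t_i$ for all $i$. The maps \eqref{eq:step} are increasing, so $X_N(x)\ge T$ for $x\ge0$, whereas $X(T,x)=x$. The error in $L^1(0,T)$ at the final time is thus at least $T^2/2$ for every $h\le h_0$.
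\end{rem}

\section{Application to the transport equation}\label{sect:te}

The function $u^h$ is defined at all times, so we need a compression bound between grid times as well. Only one incomplete step is involved, and a crude estimate suffices.

\begin{lem}\label{lem:interp}
Under the hypotheses of Theorem~\ref{t:main1}, the map $\tilde X(t,\cdot)$ has compression at most $2^d\Lambda$ for every $t\in[0,T]$.
\end{lem}

\begin{proof}
Write the Lipschitz map in \eqref{eq:step} as $S_i=\id+W$. Then $W=(1-\theta)V_i+\theta V_i\circ(\id+W)$, so $\Lip(W)\le\frac13(1+\Lip(W))$, that is, $\Lip(W)\le\frac12$. For $\sigma\in[0,1]$, the map $\id+\sigma W$ is therefore a bijection with $2$-Lipschitz inverse, and has compression at most $2^d$. Since $\tilde X(t_i+\sigma h,\cdot)=(\id+\sigma W)\circ X_i$, the claim follows from Proposition~\ref{prop:scheme}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
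Fix $t$, and put $\Phi=Y(t,t,\cdot)$ and $\tilde\Phi=\tilde Y(t,t,\cdot)$. The first map preserves measure. The second has compression at most $2^d\Lambda$, by Lemma~\ref{lem:interp} applied to $\bar b_t$. Hence
\[
\|u_0\circ\tilde\Phi-u_0\circ\Phi\|_{L^1}\le(1+2^d\Lambda)\|u_0^\delta-u_0\|_{L^1}+\|u_0^\delta\circ\tilde\Phi-u_0^\delta\circ\Phi\|_{L^1}.
\]
Both maps move a.e.\ point by at most $T\max\{\|b\|_{L^\infty},\bar C_3\}$, so $u_0^\delta\circ\tilde\Phi$ and $u_0^\delta\circ\Phi$ vanish a.e.\ outside $B_r$. By Theorem~\ref{t:main1} applied to $\bar b_t$, the last term is at most
\[
\Lip(u_0^\delta)\int_{B_r}|\tilde\Phi-\Phi|\de x\le\frac{C\Lip(u_0^\delta)}{|\log h|^p}.
\]
None of the constants depends on $t$.
\end{proof}

\end{document}
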